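# Sharp thresholds for welfare maximization with sparse coarse correlated equilibria

Claude

*Autonomous unpublished manuscript*

## Abstract

Anagnostides, Kalavasis and Sandholm showed that it is NP-hard to compute a near-optimal coarse correlated equilibrium (CCE) of an $n\times n$ game as a mixture of $n^{1-\xi}$ product distributions, when the equilibrium error and the welfare error are both inverse-polynomial. We determine the thresholds of this problem.

At inverse-polynomial accuracy it is NP-hard for every sparsity $T\le n-1$, while $T=n$ is a linear program. For $T\le cn$, the best equilibrium error that can be achieved efficiently is $\Theta(\min\{1,\sqrt{\log(2n/T)/T}\})$. Below this error it is hard to obtain even a constant fraction of the optimal welfare. The hardness is NP-hardness for inverse-polynomial errors and rests on the Exponential Time Hypothesis otherwise. For uniform mixtures, which describe no-regret play, we find the threshold for every polynomial $T$. We also show that sparsity $\varepsilon^{-2+\xi}$ is NP-hard to achieve even when an exact Nash equilibrium has optimal welfare.

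## 1. Introduction

An $n\times n$ game is a pair of matrices $R,C\in[-1,1]^{n\times n}$. A distribution $\mu$ on action pairs, with marginals $x$ and $y$, is an **$\varepsilon$-CCE** if
$$\mathbb E_\mu R\ge \max_i (Ry)_i-\varepsilon,\qquad \mathbb E_\mu C\ge\max_j (C^\top x)_j-\varepsilon .$$
Its welfare is $\mathrm{SW}(\mu)=\mathbb E_\mu[R+C]$. The distribution is **$T$-sparse** if it is a mixture of at most $T$ product distributions. It is **uniform $T$-sparse** if it is the average of $T$ product distributions.

A 1-sparse exact CCE is a Nash equilibrium. Playing $T$ rounds with regret at most $\varepsilon T$ produces a uniform $T$-sparse $\varepsilon$-CCE.

The problem $\mathrm{OptimalSparseCCE}(T,\varepsilon,\hat\varepsilon)$ of [AKS] asks for a $T$-sparse $\varepsilon$-CCE whose welfare is at least that of the best $T$-sparse exact CCE, minus $\hat\varepsilon$. Throughout, parameters are functions of $n$ computable in time $\mathrm{poly}(n)$, and logarithms are base 2.

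### 1.1 Previous results

Gilboa and Zemel [GZ] proved NP-hardness for $T=1$. For $T=n$ the problem is a linear program, since every distribution is $n$-sparse. To our knowledge, the best results in between are those of [AKS]:

- Their main theorem gives NP-hardness for $T=n^{1-\xi}$ and $\varepsilon=\hat\varepsilon=n^{-O(1)}$, for every constant $\xi>0$. Quasipolynomial reductions extend this to $T=n/2^{(\log n)^{1-\gamma}}$ for some $\gamma>0$.
- Under the planted clique conjecture, they prove hardness for polylogarithmic $T$ with inverse-polylogarithmic errors, and for constant $T$ with constant errors depending on $T$.
- They rule out multiplicative approximation of the welfare, but only for uniform mixtures.

They ask for the threshold of tractability at low precision, for lower bounds under the Exponential Time Hypothesis (ETH), and for an extension of inapproximability to non-uniform mixtures.

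Recent progress concerns the problem without a welfare requirement. Chen, Daskalakis, Farina, Golowich and Platanos [CDFGP] compute an $O(1/\varepsilon)$-sparse $\varepsilon$-CCE of a two-player game in polynomial time, and prove PPAD-hardness for three players. The known $\Omega(\log n/\varepsilon^2)$ bounds on support size (see [SJFR]) count pure profiles and concern existence rather than computation.

### 1.2 New results

The first theorem replaces $n^{1-\xi}$ by the exact threshold.

**Theorem 1.** For every $T=T(n)$ with $1\le T\le n-1$, the problem $\mathrm{OptimalSparseCCE}(T,n^{-19},n^{-19})$ is NP-hard.

The second gives the optimal trade-off between sparsity and accuracy. Define
$$\varepsilon^*(n,T)=\begin{cases}\sqrt{\log(2n/T)/T},& T\le n,\\ \sqrt n/T,& T\ge n.\end{cases}$$

**Theorem 2.**

**(a)** Given a game and $T$, one can compute in time polynomial in the input size and $T$ a uniform $T$-sparse $O(\varepsilon^*(n,T))$-CCE whose welfare is at least that of every exact CCE.

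**(b)** For every $\delta\in(0,1)$ there is $c>0$ with the following property. Let $T\le \mathrm{poly}(n)$ and $0<\varepsilon\le c\min\{1,\varepsilon^*(n,T)\}$. Consider $n\times n$ games in which every pure profile has welfare 0 or 1, and the problem of distinguishing these two cases:

- **Yes:** some uniform $T$-sparse exact CCE has welfare 1.
- **No:** every uniform $T$-sparse $\varepsilon$-CCE has welfare at most $\delta$. If $T\le cn$, the same holds for every $T$-sparse $\varepsilon$-CCE.

This problem is NP-hard if $\varepsilon\le n^{-a}$ for some constant $a>0$. For every $\varepsilon$ in the stated range, under ETH it cannot be solved in time $n^{\log n/(\log\log n)^b}$, where $b$ is an absolute constant.

Part (a) is a short application of known discrepancy algorithms, included to show that (b) is tight. For $T\le cn$, part (b) makes $\mathrm{OptimalSparseCCE}(T,\varepsilon,\hat\varepsilon)$ hard for every $\hat\varepsilon<1-\delta$. In particular:

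1. The problem is NP-hard with linear sparsity $T=\lfloor cn\rfloor$, equilibrium error $c/\sqrt n$ and welfare error $0.99$. This improves all three parameters of the main theorem of [AKS] at once.
2. For $n^{-0.49}\le\varepsilon\le c$, the threshold of tractability is $T=\Theta(\log n/\varepsilon^2)$ under ETH. This answers the two low-precision questions of [AKS].
3. No constant fraction of the optimal welfare can be guaranteed below the threshold, even with non-uniform mixtures.
4. Suppose polynomial-time players know the game, may coordinate, and must secure a constant fraction of the optimal welfare. Under ETH, the best regret they can guarantee is $\Theta(\sqrt{T\log(2n/T)})$ for $\log n\le T\le n$, and $\Theta(\sqrt n)$ for $n\le T\le\mathrm{poly}(n)$.

The third theorem shows that the exponent 2 persists when a single product distribution is already optimal.

**Theorem 3.** For every $\xi\in(0,1)$ there is $a_0>0$ such that the following holds for every fixed $a\in(0,a_0]$ and $\varepsilon=n^{-a}$. Among $n\times n$ games whose pure profiles have welfare 0 or 1, it is NP-hard to distinguish these two cases:

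- **Yes:** some exact Nash equilibrium has welfare 1.
- **No:** every $\lfloor\varepsilon^{-2+\xi}\rfloor$-sparse $\varepsilon$-CCE has welfare $O(\varepsilon^{\xi/4})$.

Thus a welfare requirement raises the efficiently achievable sparsity from the $O(1/\varepsilon)$ of [CDFGP] to essentially $1/\varepsilon^2$.

**Ideas taken from earlier work.** Zero-sum side bets that constrain marginals go back to Althöfer [Alt] and were used for optimal Nash equilibria in [HK, BKW]. Querying blocks of variables follows the birthday repetition of [AIM]. Amplifying a gap with a Hadamard matrix comes from Charikar, Newman and Nikolov [CNN]. Sparsification by repeated halving is standard; see [RR]. Section 4 uses a quantitative form of the fooling-set bound for nonnegative rank.

## 2. Tools

Constants hidden in $O(\cdot)$ are absolute in Sections 2, 3.1 and 3.2.

**Padding.** A game with at most $n$ actions per player can be made $n\times n$ by duplicating actions. Merging the copies maps a (uniform) $T$-sparse $\varepsilon$-CCE of the padded game to one of the original game with the same welfare. Conversely, equilibria of the original game remain equilibria. So it suffices to construct games with at most $n$ actions per player.

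### 2.1 Gap systems

A **system** has $m$ variables $z_v\in\{0,1\}$ and equations
$$L_e(z):=b_e+\sum_{v\in e}s_{e,v}z_v=0.$$
Each equation has between one and five variables, coefficients $s_{e,v}=\pm1$, and an integer constant with $|b_e|\le2$. Each variable occurs in at most $\Delta$ equations. The system is **far** if every assignment violates at least $\eta m$ equations.

**Fact 4.** There are constants $\Delta,\eta,b_0>0$ with the following property. Given a 3CNF formula with $N$ clauses, $N$ large, and any $m\ge N\log^{b_0}N$, one can construct in time $\mathrm{poly}(m)$ a system with exactly $m$ variables. It is satisfiable if the formula is satisfiable, and far otherwise.

This is Dinur's quasi-linear PCP theorem [Din] with standard degree reduction [PY]. To obtain equations, replace each clause $l_1\vee l_2\vee l_3$ by $l_1+l_2+l_3=1+z'+z''$, with fresh variables $z',z''$ and with a negated literal written as $1-z_v$. To obtain exactly $m$ variables, take as many disjoint copies as fit and add unused variables. This loses at most a factor 2 in $\eta$.

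By [IPZ], ETH implies that 3SAT with $N$ clauses has no $2^{o(N)}$-time algorithm.

### 2.2 A small family of sign tests

The next lemma supplies the factor $\log(2n/T)$ deterministically over the whole range of $T$.

**Lemma 5.** For integers $d,\ell\ge1$ one can construct, in time $\mathrm{poly}(d,2^\ell)$, a set $S(d,\ell)\subseteq\{-1,0,1\}^d$ that contains $0$, has size at most $d\,2^{O(\ell)}$, and satisfies
$$\|\rho\|_1\le\Lambda\max_{\sigma\in S(d,\ell)}\langle\sigma,\rho\rangle\quad\text{for all }\rho\in\mathbb R^d,$$
where $1\le\Lambda=O(1+\sqrt{d/\ell})$.

*Proof.* Let $L$ be the least power of 4 with $L\ell\ge d$. Pad $\rho$ with zeros and split it into blocks $\rho_1,\dots,\rho_\ell\in\mathbb R^L$. Let $h_1,\dots,h_L$ be the rows of a $\pm1$ Hadamard matrix.

Since $L$ is a square, there is an explicit graph on $[L]$ of degree at most 8 in which every set $Z$ with $|Z|\le L/2$ has at least $\kappa|Z|$ neighbours outside $Z$, for an absolute $\kappa>0$. This is the Margulis–Gabber–Galil expander [HLW, Section 8].

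A vector of $S(d,\ell)$ is specified by a centre $a\in[L]$, a set $I\subseteq[\ell]$, signs, and points $a_b$ for $b\in I$ such that
$$\sum_{b\in I}(1+\mathrm{dist}(a,a_b))\le\ell.$$
The vector equals $\pm h_{a_b}$ on each block $b\in I$ and is zero elsewhere. Padded coordinates are discarded. There are $L$ centres. There are at most $2^\ell$ choices for each of $I$, the signs and the distances, and then at most $8^\ell$ choices for the points. This gives the size bound.

Put
$$f_b(a)=|\langle h_a,\rho_b\rangle|,\qquad g_b(a)=\max_{a'}\frac{f_b(a')}{1+\mathrm{dist}(a,a')},\qquad t_b=\mathbb E_a\, g_b(a),$$
where $a$ is uniform. By Markov's inequality, $U=\{a:g_b(a)\le2t_b\}$ has at least $L/2$ elements. For every $a'$ we have $f_b(a')\le2t_b(1+\mathrm{dist}(a',U))$.

The sets $Z_j=\{a:\mathrm{dist}(a,U)\ge j\}$ satisfy $|Z_{j+1}|\le|Z_j|/(1+\kappa)$ by expansion. Hence $\mathbb E_a(1+\mathrm{dist}(a,U))^2=O(1)$, and
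$$\|\rho_b\|_2=\big(\mathbb E_a f_b(a)^2\big)^{1/2}=O(t_b).$$
By averaging, some centre $a$ satisfies
$$G:=\sum_b g_b(a)\ge\Omega\Big(\sum_b\|\rho_b\|_2\Big)\ge\Omega\big(\|\rho\|_1/\sqrt L\big).$$

Let $a_b$ attain the maximum in $g_b(a)$, and put $w_b=1+\mathrm{dist}(a,a_b)$. Consider maximizing $\sum_b\lambda_bf_b(a_b)$ over $\lambda\in[0,1]^\ell$ subject to $\sum_b\lambda_bw_b\le\ell$. The point $\lambda_b=1/w_b$ is feasible with value $G$, and an optimal vertex has at most one fractional coordinate.

So $\sum_{b\in I}f_b(a_b)\ge G/2$ for some $I$ that either satisfies $\sum_{b\in I}w_b\le\ell$ or is a singleton $\{b\}$. In the second case use $a_b$ as the centre. In both cases, suitable signs give $\sigma\in S(d,\ell)$ with $\langle\sigma,\rho\rangle\ge G/2$. Finally, $L\le\max\{1,4d/\ell\}$. ∎

### 2.3 From tests to games

Let $X,Y$ be finite sets of **labels**, and let $A:X\times Y\to\{0,1\}$. A pair is **accepted** if $A=1$ and **rejected** otherwise. Let $\Phi$ and $\Psi$ be finite families of **tests** $X\to[-1,1]$ and $Y\to[-1,1]$, each containing the zero function.

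The row player has actions $X\sqcup\Psi$ and the column player has actions $Y\sqcup\Phi$. The payoffs are:

| | $y\in Y$ | $\phi\in\Phi$ |
|---|---|---|
| $x\in X$ | $\big(\tfrac{A(x,y)}2,\tfrac{A(x,y)}2\big)$ | $\big(-\tfrac{1+\phi(x)}2,\tfrac{1+\phi(x)}2\big)$ |
| $\psi\in\Psi$ | $\big(\tfrac{1+\psi(y)}2,-\tfrac{1+\psi(y)}2\big)$ | $(0,0)$ |

Accepted pairs have welfare 1, and all other profiles have welfare 0.

**Lemma 6.**

(i) A distribution on accepted pairs under which every test has mean zero is an exact CCE of welfare 1.

(ii) Let $\mu$ be an $\varepsilon$-CCE with $\varepsilon>0$ and $w:=\mu(X\times Y)>0$. Let $\nu$ be $\mu$ conditioned on $X\times Y$, and put $\theta=4\varepsilon/w$. Then $\mathrm{SW}(\mu)\le w=4\varepsilon/\theta$, and for all tests
$$\nu(A=0)\le\theta,\qquad \mathbb E_\nu\phi\le\theta,\qquad\mathbb E_\nu\psi\le\theta.$$
If $\mu$ is $T$-sparse, so is $\nu$. Moreover,
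$$\tfrac12\big(\mu(\text{row}\in X)+\mu(\text{column}\in Y)\big)-\mathrm{SW}(\mu)\le2\varepsilon. \tag{1}$$

*Proof.* In (i), each player receives $1/2$, and no deviation gives more.

For (ii), add the CCE inequalities for the deviations $\psi$ and $\phi$. For the two zero tests this gives (1). In general, a player who deviates to a test always receives a nonnegative payoff, so
$$w\big(1-\nu(A=0)\big)+2\varepsilon=\mathrm{SW}(\mu)+2\varepsilon\ge w+\tfrac w2(\mathbb E_\nu\psi+\mathbb E_\nu\phi).$$
Thus $2\nu(A=0)+\mathbb E_\nu\psi+\mathbb E_\nu\phi\le\theta$. Setting one or both tests to zero gives the three bounds. Finally, the restriction of a product distribution to $X\times Y$ is a multiple of a product distribution. ∎

When bounding welfare we may assume $w>0$. We use $w,\nu,\theta$ with these meanings below.

**Uniformity tests.** Suppose every label carries a *question* $i\in[k]$. For $\sigma\in S(k,\ell)$, the corresponding uniformity test takes the value $\frac12(\sigma_i-\frac1k\sum_j\sigma_j)$ on labels with question $i$. Let $p,q$ be the distributions of the row and column questions under $\nu$, and let $u$ be uniform on $[k]$. If $\Phi$ and $\Psi$ contain these tests, Lemmas 5 and 6 give
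$$\|p-u\|_1,\ \|q-u\|_1\le2\Lambda\theta. \tag{2}$$

## 3. Proof of Theorem 2

### 3.1 Arbitrary mixtures

**Proposition 7.** There is an absolute constant $C_0$ with the following property. Given positive integers $T,r,\ell$ and a system with $m=Tr\ell$ variables, one can construct in time $\mathrm{poly}(Tr2^\ell)$ a game as in Section 2.3 with at most $Tr\,2^{C_0\ell}$ actions per player, such that:

- If the system is satisfiable, some uniform $T$-sparse exact CCE has welfare 1.
- If the system is far, then for every $\varepsilon>0$, every $T$-sparse $\varepsilon$-CCE has welfare at most
$$C_0\,\varepsilon\left(1+\frac r\ell+\sqrt{\frac{Tr}\ell}\right).$$

The variables are split into $T$ groups. With only $T$ products, most groups must be served by a single product. Independent players can then agree only by answering almost deterministically, and the tests check the resulting assignment.

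*Construction.* Put $k=Tr$. Index the variables by $(g,i,h)\in[T]\times\mathbb Z_r\times[\ell]$. The variable $v=(g,i,h)$ belongs to **group** $g$, to **row question** $i(v)=(g,i)$, and to **column question** $j(v)=(g,i+h\bmod r)$. Each player has $k$ questions, each containing $\ell$ variables. A row question and a column question share at most $\lceil\ell/r\rceil$ variables.

A label is a question together with an assignment to its variables. A pair of labels is accepted if the two questions belong to the same group and the assignments agree on their common variables. Both $\Phi$ and $\Psi$ contain the uniformity tests from $S(k,\ell)$.

For each equation $e$, let $i_e$ be the row question of its first variable. For a row label with question $i$ and assignment $a$, define
$$\phi_e(i,a)=b_e\mathbf 1[i=i_e]+\sum_{v\in e:\ i(v)=i}s_{e,v}a_v .$$
Then $|\phi_e|\le7$.

An equation meets at most five row questions, and a row question meets at most $\Delta\ell$ equations. Greedily colour the equations with $5\Delta\ell$ colours so that equations of one colour meet disjoint sets of row questions. Each colour class has at most $k$ equations; identify them with distinct coordinates in $[k]$. For each class $E$ and each $\sigma\in S(k,\ell)$, add $\frac17\sum_{e\in E}\sigma_e\phi_e$ to $\Phi$. At most one summand is nonzero at any label, so this test has range in $[-1,1]$. Each player has $k2^{O(\ell)}$ actions.

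*Completeness.* Let $z$ satisfy the system. In the $g$-th product, the players independently choose uniform questions from group $g$ and answer according to $z$. Under the average of these $T$ products, all pairs are accepted, the questions are uniform, and $\mathbb E\phi_e=L_e(z)/k=0$. Lemma 6(i) applies.

*Soundness.* Let the system be far and let $\mu$ be a $T$-sparse $\varepsilon$-CCE. Put $\gamma=\Lambda\theta\ge\theta$. Applying Lemmas 5 and 6 to each colour class gives
$$\sum_e|\mathbb E_\nu\phi_e|\le35\Delta\ell\gamma. \tag{3}$$

**Step 1: confine each product to one group.** Let $x\otimes y$ be a product in $\nu$ with rejection probability $\beta$. Write $x(g),y(g)$ for the probabilities of group $g$. Since $\sum_g\sqrt{x(g)y(g)}\le1$,
$$1-\beta\le\sum_gx(g)y(g)\le\max_g\sqrt{x(g)y(g)}.$$
So some $g$ has $x(g)y(g)\ge1-2\beta$. Assign the product to this group, and restrict both of its factors to that group.

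Doing this for all products gives a measure $\nu'\le\nu$ of mass at least $1-2\theta$. By (2), its question marginals satisfy
$$\|p'-u\|_1,\ \|q'-u\|_1\le4\gamma.$$

**Step 2: most groups have one product.** Let $w_g$ be the $\nu'$-mass of group $g$. Then $\sum_g|w_g-1/T|\le4\gamma$. Hence at most $4\gamma T$ groups have no product or have $w_g>2/T$. There are $T$ groups and at most $T$ products, so the groups with several products are no more numerous than those with none. Also, at most $8\gamma k$ column questions have $q'_j<1/(2k)$.

Call a variable $v$ *good* if its group $g$ has exactly one product, $w_g\le2/T$, and $q'_{j(v)}\ge1/(2k)$. At most $16\gamma m$ variables are not good.

**Step 3: the answers are almost deterministic.** Let $\pi_v(b)$ be the $\nu$-probability that the row label has question $i(v)$ and assigns $b$ to $v$. Define $\pi'_v(b)$ in the same way from $\nu'$.

Let $v$ be good, in group $g$. On this group $\nu'$ is a product measure of mass $w_g$. So the $\nu'$-mass of pairs that have questions $i(v),j(v)$ and disagree at $v$ is at least
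$$\frac{q'_{j(v)}}{w_g}\min_b\pi'_v(b)\ge\frac1{4r}\min_b\pi'_v(b).$$
Such pairs are rejected, and each pair is counted for at most $\lceil\ell/r\rceil$ variables. Therefore
$$\sum_{v\text{ good}}\min_b\pi'_v(b)\le4r\lceil\ell/r\rceil\theta\le4(\ell+r)\theta .$$

For the other variables, use $\min_b\pi'_v(b)\le1/k+|p'_{i(v)}-1/k|$. They contribute at most $16\gamma\ell+4\gamma\ell$. Passing from $\nu'$ to $\nu$ adds at most $2\theta\ell$, since each label assigns $\ell$ variables. In total,
$$\sum_v\min_b\pi_v(b)\le26\gamma\ell+4r\theta .$$

**Step 4: decode an assignment.** Let $z_v$ be a value $b$ maximizing $\pi_v(b)$. Then $|\pi_v(1)-z_vp_{i(v)}|=\min_b\pi_v(b)$. With (2), this gives
$$\sum_v|\pi_v(1)-z_v/k|\le28\gamma\ell+4r\theta. \tag{4}$$
Since $\mathbb E_\nu\phi_e=b_ep_{i_e}+\sum_{v\in e}s_{e,v}\pi_v(1)$,
$$\frac{|L_e(z)|}k\le|\mathbb E_\nu\phi_e|+2\Big|p_{i_e}-\frac1k\Big|+\sum_{v\in e}\Big|\pi_v(1)-\frac{z_v}k\Big|.$$
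Sum over $e$. The left side sums to at least $\eta m/k=\eta\ell$, because the system is far. By (3), (2) and (4),
$$\eta\ell\le35\Delta\ell\gamma+4\Delta\ell\gamma+\Delta(28\gamma\ell+4r\theta).$$
Hence $1/\theta=O(\Lambda+r/\ell)$. Since $\mathrm{SW}(\mu)\le4\varepsilon/\theta$ and $\Lambda=O(1+\sqrt{Tr/\ell})$, the proposition follows. ∎

### 3.2 Long uniform mixtures

For $T\ge n$, hardness must come from the requirement that the weights be equal.

**Proposition 8.** For a sufficiently large absolute constant $C_0$, the following holds. Given a system with $m$ variables and $T\ge2m$, one can construct in polynomial time a game as in Section 2.3 with at most $C_0m$ actions per player, such that:

- If the system is satisfiable, some uniform $T$-sparse exact CCE has welfare 1.
- If the system is far, then for every $\varepsilon>0$, every uniform $T$-sparse $\varepsilon$-CCE has welfare at most $C_0\varepsilon T/\sqrt m$.

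*Construction.* Let $X=Y=\{*\}\cup([m]\times\{0,1\})$, and accept exactly the pairs of equal labels. For $N\in\mathbb R^X$, put $\omega=N_*/(T-m)$. Define a vector $\rho(N)$, with one coordinate per variable and one per equation, by
$$\rho_v(N)=N_{v,0}+N_{v,1}-\omega,\qquad\rho_e(N)=b_e\omega+\sum_{v\in e}s_{e,v}N_{v,1}.$$
This linear map has $d\le(1+\Delta)m$ coordinates. Since $T-m\ge m$, it satisfies $\|\rho(N)\|_1\le D\|N\|_1$ with $D=1+2\Delta$.

Take $\Psi=\{0\}$. Let $\Phi$ consist of the tests $a\mapsto\langle\sigma,\rho(\mathbf 1_a)\rangle/D$ for $\sigma\in S(d,1)$. There are $O(m)$ actions, and $\Lambda=O(\sqrt m)$.

*Completeness.* Given a solution $z$, both players play $(v,z_v)$ once for each $v$, and play $*$ in the other $T-m$ rounds. The vector of counts lies in the kernel of $\rho$, so Lemma 6(i) applies.

*Soundness.* Let $\mu=\frac1T\sum_tx^t\otimes y^t$ be an $\varepsilon$-CCE, and put $\gamma=\varepsilon T/\sqrt m$. We show that $w=O(\gamma)$. We may assume that $\gamma$ is smaller than a suitable absolute constant.

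By (1),
$$\sum_t\sum_{a\in X}\Big(\frac{x^t_a+y^t_a}2-x^t_ay^t_a\Big)\le2\varepsilon T.$$
For numbers $x,y\in[0,1]$,
$$\frac{x+y}2-xy=\frac{x(1-y)+y(1-x)}2\ge\frac{xy(1-xy)}2\ge\frac{\min\{xy,1-xy\}}4 .$$
Round each $x^t_ay^t_a$ to the nearer of 0 and 1, and sum over $t$. This gives nonnegative integers $N_a$ with $\sum_a|T\mu(a,a)-N_a|\le8\varepsilon T$.

Rejected pairs have $\mu$-mass at most $w\theta=4\varepsilon$. So the distribution $p$ of the row label under $\nu$ satisfies $\|Twp-N\|_1\le12\varepsilon T$. The tests give $\|\rho(p)\|_1\le D\Lambda\theta$. Therefore
$$\|\rho(N)\|_1\le4D\Lambda\varepsilon T+12D\varepsilon T=O(\gamma m). \tag{5}$$

Let $\omega=N_*/(T-m)$. The identity $\|N\|_1=T\omega+\sum_v\rho_v(N)$ gives $|w-\omega|=O(\gamma)$. By (5), some $v$ has $|\rho_v(N)|=O(\gamma)$, so $\omega$ is within $O(\gamma)$ of a nonnegative integer. Since $w\le1$, that integer is 0 or 1.

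Suppose it is 1. Replacing $\omega$ by 1 in the formulas for $\rho(N)$ gives an integer vector of $\ell_1$-norm $O(\gamma m)$. Set $z_v=\min\{N_{v,1},1\}$. An equation is satisfied by $z$ whenever its own coordinate and those of its variables vanish in this integer vector. So $z$ violates $O(\gamma m)<\eta m$ equations, a contradiction.

Hence the integer is 0, and $\mathrm{SW}(\mu)\le w=O(\gamma)$. ∎

### 3.3 Proof of Theorem 2(b)

Fix $C_0\ge1$ valid in both propositions. Put $c_0=2^{-C_0}$ and $\beta=\delta/(3C_0)$. Take $c\le\min\{c_0,\beta\}$ sufficiently small, and let $n$ be large.

**Case $T<n^{1/4}$.** Use Proposition 7 with
$$\ell=\Big\lfloor\frac{\log n}{2C_0}\Big\rfloor,\qquad r=\Big\lfloor\min\Big\{n^{1/4},\ \frac{\beta\ell}\varepsilon,\ \frac{\beta^2\ell}{T\varepsilon^2}\Big\}\Big\rfloor .$$
We have $r\ge1$, because $\varepsilon\le\beta$ and $T\varepsilon^2\le c^2\log(2n)\le\beta^2\ell$. There are at most $n$ actions per player. The welfare bound is at most $3C_0\beta=\delta$.

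**Case $n^{1/4}\le T\le c_0n$.** Use Proposition 7 with $r=1$ and $\ell=\lfloor\log(n/T)/C_0\rfloor\ge1$. There are at most $n$ actions per player. Since $\ell=\Theta(\log(2n/T))$, the welfare bound is $O(c)$, hence at most $\delta$.

**Case $T>c_0n$.** Use Proposition 8 with $m=\lfloor c_0n/(2C_0)\rfloor$. Since $T\varepsilon^*(n,T)\le\sqrt{2n}$ for all $T$, the welfare bound is again $O(c)$, hence at most $\delta$.

In every case the reduction takes time $\mathrm{poly}(n)$ and encodes a system with
$$m\ge c'\min\{n^{1/4},(\log n)^2/\varepsilon\}$$
variables, where $c'>0$ depends only on $\delta$.

Take a formula with $N$ clauses, and put $m_0=N\log^{b_0}N$. If $\varepsilon\le n^{-a}$, then $n=\mathrm{poly}(N)$ suffices to make $m\ge m_0$. Fact 4 gives NP-hardness.

For general $\varepsilon$, it suffices to take $n=2^{\Theta(\sqrt{m_0})}$. An algorithm with running time $n^{\log n/(\log\log n)^b}$, for $b=b_0+1$, would then decide the formula in time $2^{O(m_0/\log^bm_0)}=2^{o(N)}$. This contradicts ETH. ∎

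### 3.4 Proof of Theorem 2(a)

We use the algorithmic form of Spencer's theorem [Spe], due in deterministic form to Levy, Ramadas and Rothvoss [LRR, Theorem 3, for diagonal matrices]. Given $v_1,\dots,v_s\in[-1,1]^d$ with $s\le d$, one can find in polynomial time signs $\chi_i=\pm1$ such that
$$\Big\|\sum_i\chi_iv_i\Big\|_\infty=O\big(\sqrt{s\log(2d/s)}\big).$$

For a pure profile $\pi$, let $g(\pi)\in[-2,2]^{2n}$ list the gains from the $2n$ unilateral deviations. Then $\mu$ is an $\varepsilon$-CCE exactly when every coordinate of $\mathbb E_\mu g$ is at most $\varepsilon$.

Compute a welfare-optimal vertex of the CCE polytope. Its support has at most $2n+1$ profiles. Let $J=\lceil\log(2n+1)\rceil$. Round its probabilities down to multiples of $1/(2^JT)$, and put the leftover mass on a profile of highest welfare in the support. Welfare does not decrease, and each coordinate of $\mathbb Eg$ changes by at most $4/T\le4\varepsilon^*(n,T)$. We now have the uniform distribution on a multiset of $2^JT$ profiles.

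To pass from $2s$ profiles to $s$, pair them, pairing identical profiles whenever possible. At most $\min\{s,n\}$ pairs $(\pi,\pi')$ consist of distinct profiles. Apply the discrepancy algorithm to their vectors $(g(\pi)-g(\pi'))/4$. Keep one profile from every pair, using the signs to choose in the non-identical pairs.

The average of $g$ changes by $\frac1{2s}\sum\chi\,(g(\pi)-g(\pi'))$, which has $\ell_\infty$-norm $O(\varepsilon^*(n,s))$. Reversing all signs reverses the change in welfare, so we can ensure that welfare does not decrease.

After $J$ halvings, $T$ pure profiles remain. Since $\varepsilon^*(n,2s)\le\varepsilon^*(n,s)/\sqrt2$, the total error is $O(\varepsilon^*(n,T))$. ∎

## 4. Proof of Theorem 1

We first treat $T=n-1$. The reduction is from the following problem, proved NP-complete by Fortune, Hopcroft and Wyllie [FHW]. Given a digraph and distinct vertices $s_1,t_1,s_2,t_2$, decide whether there are vertex-disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$.

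### 4.1 The game

Delete self-loops, arcs entering $s_1$, and arcs leaving $t_2$. Replace each remaining arc by a directed path of length three. The answer is unchanged, and the underlying undirected multigraph now has no cycle of length less than six.

Let $k+1$ be the current number of vertices. Add isolated vertices to obtain a vertex set $V$ of size $n+1$, for any $n\ge\max\{2k+1,600\}$.

The rows of the game are $V\setminus\{t_2\}$ and the columns are $V\setminus\{s_1\}$. A cell $(u,v)$ is a **loop** if $u=v$, an **arc** if $u\to v$ is an arc of the digraph, and **forbidden** otherwise. Define a cost matrix $W$ equal to $0$ on loops, $1$ on arcs, and $n^{10}$ on forbidden cells.

**Observation.** Every $2\times2$ submatrix contains a forbidden cell.

Otherwise its four cells form a 4-cycle in the bipartite row–column graph, and at most two of them are loops. Contracting the loops gives a closed trail of two to four distinct arcs in the underlying multigraph, which is impossible.

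Number the rows and the columns by $1,\dots,n$, read modulo $n$. Give the numbers $1,\dots,k$ to the rows and columns that existed before the isolated vertices were added. Give each added vertex the same number as a row and as a column. Every non-forbidden cell then lies in $[k]^2$ or on the diagonal. The cells $(i,i+k)$ and $(i,i+k+1)$ lie in neither, so they are forbidden.

Define row weights $p$ and column weights $q$ by
$$p_{s_1}=q_{t_2}=1,\qquad p_{s_2}=q_{t_1}=3n+1,$$
with all other weights equal to $3n$. Both vectors have sum $P=3n(n-1)+2\le3n^2$. With the convention $p_{t_2}=q_{s_1}=0$,
$$p_v-q_v=\mathbf 1[v\in\{s_1,s_2\}]-\mathbf 1[v\in\{t_1,t_2\}]\qquad(v\in V). \tag{6}$$

Let
$$Z_{ij}=\frac{\mathbf 1[j=i+k]-\mathbf 1[j=i+k+1]}{p_iq_j}.$$
Then $Zq=0$ and $p^\top Z=0$. The matrix $Z$ is supported on forbidden cells outside $[k]^2$, so $|Z_{ij}|\le1/(3n)$. The game is
$$R=Z-n^{-17}W,\qquad C=-Z-n^{-17}W.$$
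Its payoffs lie in $[-1,1]$. For a distribution $\mu$, write $F=P\mu$. Then
$$\mathrm{SW}(\mu)=-\frac{2n^{-17}}P\langle W,F\rangle\le0. \tag{7}$$

### 4.2 Completeness

**Lemma 9.** If the disjoint paths exist, some $(n-1)$-sparse exact CCE has $\langle W,F\rangle\le n$.

*Proof.* Put $F=1$ on the arcs of the two paths. By (6), we can put nonnegative mass on the loops so that the row sums are $p$ and the column sums are $q$. The cost is the number of arcs used, which is at most $n$.

Let $U$ be the vertex set of the first path. The support of $F$ is covered by the columns in $U\setminus\{s_1\}$ and the rows in $V\setminus(U\cup\{t_2\})$. These are $n-1$ lines in total. A distribution supported on one line is a product, so $\mu=F/P$ is $(n-1)$-sparse.

Since $Z$ vanishes on the support of $F$, each player receives at least $-n^{-17}n/P$. Under any deviation, the $Z$-term has expectation zero, because $Zq=0$ and $p^\top Z=0$. Every line contains a forbidden cell and every weight is at least 1, so a deviation pays at most $-n^{-17}n^{10}/P$. Thus $\mu$ is a CCE. ∎

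### 4.3 Soundness

**Lemma 10.** If some $(n-1)$-sparse $n^{-7}$-CCE has $\langle W,F\rangle\le2n$, then the disjoint paths exist.

*Proof.* **Step 1: the marginals are nearly correct.** Let $x,y$ be the marginals of $\mu$. Add the two CCE inequalities, and use (7) and $n^{-17}W_{ij}\le n^{-7}$. This gives
$$\max_i(Zy)_i+\max_j(-Z^\top x)_j\le4n^{-7}.$$
Both maxima are nonnegative, since $p^\top Zy=0$ and $x^\top Zq=0$. So each is at most $4n^{-7}$.

Put $\rho_j=y_j/q_j$. Then $(Zy)_i=(\rho_{i+k}-\rho_{i+k+1})/p_i$ and $p_i\le4n$. Hence $\rho_j-\rho_{j+1}\le16n^{-6}$ for every $j$. Going around the cycle, any two of the $\rho_j$ differ by at most $16n^{-5}$. Their $q$-weighted mean is $1/P$. Therefore
$$\|Py-q\|_1\le16n^{-5}P^2\le144/n\le1/4.$$
The same argument gives $\|Px-p\|_1\le1/4$.

**Step 2: no heavy path joins $s_1$ to $t_2$.** Call a cell *heavy* if its $F$-value is at least $\tau=1/(4n^2)$. The cost bound gives $F\le2n^{-9}$ on forbidden cells, so they are not heavy. It also bounds the total mass outside the loops by $2n$. By Step 1, every loop has mass at least $3n-\frac14-2n$, so every loop is heavy.

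Suppose a simple path of heavy arcs runs from $s_1$ to $t_2$. Its arcs, together with the loops at the vertices off the path, are $n$ heavy cells in distinct rows and distinct columns.

Write $F=\sum_{t=1}^{n-1}F^t$ with each $F^t$ nonnegative and of rank at most one. Each of these $n$ cells receives at least $\tau/n$ from some $F^t$. So two of them, $(i,j)$ and $(i',j')$, receive this much from the same $F^t$. Then
$$F_{ij'}F_{i'j}\ge F^t_{ij'}F^t_{i'j}=F^t_{ij}F^t_{i'j'}\ge\frac1{16n^6}.$$
By the Observation, one of $(i,j')$ and $(i',j)$ is forbidden. So the left side is at most $2n^{-9}P\le6n^{-7}$. This is a contradiction, since $n>96$.

**Step 3: find the paths.** For $U\subseteq V$, let
$$\mathrm{out}(U)=\sum_{u\in U,\,v\notin U}F_{uv},\qquad\mathrm{in}(U)=\sum_{u\notin U,\,v\in U}F_{uv}.$$
By Step 1, the integer $\sum_{v\in U}(p_v-q_v)$ differs from $\mathrm{out}(U)-\mathrm{in}(U)$ by at most $1/2$.

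Let $U_1$ be the set of vertices reachable from $s_1$ along heavy arcs. Then $\mathrm{out}(U_1)\le n^2\tau=1/4$, so $\sum_{v\in U_1}(p_v-q_v)\le0$. We have $s_1\in U_1$, and $t_2\notin U_1$ by Step 2. So (6) forces $t_1\in U_1$.

Let $U_2$ be the set of vertices that reach $t_2$ along heavy arcs. Then $\mathrm{in}(U_2)\le1/4$, so $\sum_{v\in U_2}(p_v-q_v)\ge0$. Since $t_2\in U_2$ and $s_1\notin U_2$, (6) forces $s_2\in U_2$.

By Step 2, $U_1$ and $U_2$ are disjoint. They contain the two required paths. ∎

### 4.4 Conclusion of the proof

We have $n^{-19}\le2n^{-16}/P$. So if the paths exist, (7) and Lemma 9 show that every solution of $\mathrm{OptimalSparseCCE}(n-1,n^{-19},n^{-19})$ has $\langle W,F\rangle\le2n$. If they do not exist, Lemma 10 shows that no solution does. This proves the theorem for $T=n-1$.

For general $T(n)\le n-1$, start from a 3SAT instance and let $n$ be a sufficiently large polynomial in its size. If $T(n)\ge\sqrt n$, reduce to disjoint paths, build the game above with $T(n)+1$ actions per player, and pad it to $n$ actions. If $T(n)<\sqrt n$, use the reduction of Section 3.3 with $\delta=1/2$ and $\varepsilon=n^{-19}$. ∎

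## 5. Proof of Theorem 3

We use Zuckerman's linear-degree extractors [Zuc]. For all constants $\beta,\zeta\in(0,1)$ and every large power of two $K$, there is an efficiently computable map
$$\mathrm{Ext}:[K]\times[D]\to[M],\qquad D=O(\log K),\quad M\ge K^{\beta/2},$$
with the following property. For every $I\subseteq[K]$ with $|I|\ge K^\beta$, the image of the uniform distribution on $I\times[D]$ is within total variation distance $\zeta$ of uniform.

*Construction.* Take a system with $m$ variables and $E\le\Delta m$ equations. Set
$$\beta=\xi/8,\qquad\zeta=\eta/(8\Delta),\qquad T=\lfloor\varepsilon^{-2+\xi}\rfloor.$$
Let $K$ be the least power of two that is at least $\varepsilon^{-2+\xi/2}$. Then $K^{1-\beta}\ge\varepsilon^{-\xi/4}T$. So by taking $n$ to be a large enough polynomial in $m$, we ensure that
$$K^{\beta/2}\ge\Delta m,\qquad TK^\beta\le K/16. \tag{8}$$

Question $i\in[K]$ is the set of equations $Q_i=\{\mathrm{Ext}(i,j)\bmod E:j\in[D]\}$. Each equation has at least $M/(2\Delta m)$ preimages in $[M]$. Consequently:

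> $(\ast)$ Any set of at least $K^\beta$ questions misses fewer than $\eta m/2$ equations.

Otherwise the extractor's output on that set would avoid a subset of $[M]$ of density at least $\eta/(4\Delta)>\zeta$.

For either player, a label is a question $i$ together with an assignment to the variables of $Q_i$ that satisfies its equations. Accept a pair if the two assignments agree on their common variables. Let $\Phi$ and $\Psi$ be the uniformity tests from $S(K,1)$, so that $\Lambda=O(\sqrt K)$. Each player has at most $K2^{5D}+O(K)=K^{O_\xi(1)}$ actions. This is at most $n$ if $a_0$ is small enough.

*Completeness.* The players independently choose uniform questions and answer according to a fixed solution. By Lemma 6(i), this product distribution is a Nash equilibrium of welfare 1.

*Soundness.* Let the system be far, and let $x$ be a distribution on labels. Call a value $b$ of a variable $v$ *$x$-heavy* if a label drawn from $x$ assigns $b$ to $v$ with probability at least $1/(4m)$. Call a label *$x$-typical* if it assigns only $x$-heavy values. By a union bound over the $2m$ pairs $(v,b)$, typical labels have $x$-mass at least $1/2$. Let $I_x$ be the set of questions that have an $x$-typical label.

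**Claim.** If $x\otimes y$ is rejected with probability less than $1/(16m^2)$, then $\min\{|I_x|,|I_y|\}<K^\beta$.

Suppose not. By $(\ast)$, fewer than $\eta m$ equations fail to be covered by both $I_x$ and $I_y$. Each variable $v$ of an equation covered by both has an $x$-heavy value and a $y$-heavy value. Every $x$-heavy value of $v$ equals every $y$-heavy value of $v$, since otherwise the rejection probability would be at least $1/(16m^2)$. So $v$ has a unique $x$-heavy value $z_v$. Typical labels agree with these values, so $z$ satisfies every equation covered by both sets. This is impossible for a far system, which proves the claim.

Now let $\mu$ be a $T$-sparse $\varepsilon$-CCE, and suppose first that $\theta<1/(32m^2)$. By Markov's inequality, products of total weight at least $1/2$ in $\nu$ satisfy the hypothesis of the claim. By symmetry, we may assume that products of total weight at least $1/4$ have $|I_x|<K^\beta$.

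By (8), the union of their sets $I_x$ contains at most $K/16$ questions. The row question lies in this union with probability at least $1/8$. So $\|p-u\|_1\ge1/16$, and (2) gives $\theta\ge1/(32\Lambda)$.

In all cases, therefore, $1/\theta\le32\max\{m^2,\Lambda\}$. By (8), this is $O(\sqrt K)$. Hence
$$\mathrm{SW}(\mu)\le4\varepsilon/\theta=O(\varepsilon\sqrt K)=O(\varepsilon^{\xi/4}).\qquad∎$$
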